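\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ok}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\length}{length}

\title[The Poincar\'e-Lelong formula for complexes]
{A short proof of the Poincar\'e-Lelong formula \\ for complexes of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"ark\"ang and Wulcan expressed the cycle of a complex of holomorphic vector
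bundles as the supertrace of a smooth form times a residue current. We give a
short proof of their theorem. Koszul complexes are attached to the given
complex until it becomes exact at a generic point of the support, and there
the supertrace vanishes for formal reasons. The only residue that has to be
computed is that of the Bochner-Martinelli kernel.
\end{abstract}

\maketitle

\section{Introduction}

The divisor of a holomorphic function $f\not\equiv 0$ on a connected complex
manifold can be recovered from the residue current $\dbar(1/f)$ by the
\emph{Poincar\'e-Lelong formula}
\begin{equation}\label{PL}
  \frac{1}{2\pi i}\,\dbar\frac1f\wedge df=[\operatorname{div} f].
\end{equation}
This note concerns the extension of \eqref{PL} in which $f$ is replaced by a
generically exact complex
\begin{equation}\label{complex}
  0\to E_N\xrightarrow{\varphi_N}E_{N-1}\to\cdots\to
  E_1\xrightarrow{\varphi_1}E_0\to 0
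\end{equation}
of holomorphic vector bundles on a complex manifold $X$.

The role of the divisor is played by the \emph{cycle}
\[
  [E]=\sum_\ell(-1)^\ell[\Hh_\ell(E)],
\]
where $\Hh_\ell(E)$ are the homology sheaves. Here the cycle of a coherent
sheaf $\mathcal F$ is $[\mathcal F]=\sum m_i[Z_i]$, the sum running over the
irreducible components of $\supp\mathcal F$. The multiplicity $m_i$ is the
length of the localization $(\mathcal F_x)_P$, where $x$ is any regular point
of $Z_i$ and $P\subset\Ok_{X,x}$ is the ideal of $Z_i$. We identify cycles
with their currents of integration.

The role of $\dbar(1/f)$ is played by the residue current $R$ of Andersson and
Wulcan, \cite{AW1}, whose definition is recalled in Section~\ref{ssect:res}.
It is defined when the complex is \emph{hermitian}, i.e., when each $E_k$
carries a hermitian metric. Its $\Hom(E_\ell,E_k)$-valued component
$R^\ell_k$ has bidegree $(0,k-\ell)$. Our purpose is to give a simpler proof
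of the following result, \cite[Theorem~1.1]{LW2}.

\begin{thm}[L\"ark\"ang-Wulcan]\label{thm:main}
Assume that \eqref{complex} is a hermitian complex and that each
$\Hh_\ell(E)$ is either zero or of pure codimension $p>0$. Equip
$E_0,\dots,E_N$ with any $(1,0)$-connections, and let $D$ be the induced
connection on $\End E$, where $E=\oplus E_k$. Then
\begin{equation}\label{eq:main}
  \frac{1}{(2\pi i)^p\,p!}\sum_{\ell=0}^{N-p}(-1)^\ell
  \tr D\varphi_{\ell+1}\cdots D\varphi_{\ell+p}R^\ell_{\ell+p}=[E].
\end{equation}
\end{thm}

The proof is given in Section~\ref{sect:proof}. Write $T(E)$ for the left-hand
side of \eqref{eq:main}. Near a regular point, the support $Z$ of the homology
is a coordinate plane, and the Koszul complex $K$ of the defining coordinates
satisfies $T(K)=[Z]$ by the Bochner-Martinelli formula. Attaching a shifted
copy of $K$ to $E$ in a suitable way lowers the total length of the homology
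along $Z$ by one. After finitely many steps we have a complex that is exact at
generic points of $Z$ and whose differential is a triangular matrix, with $E$
and the copies of $K$ on the diagonal. The sum of the currents $T$ of the
diagonal entries is the supertrace of a current that commutes with the
differential, so it vanishes where the complex is exact. This sum is
$T(E)-[E]$.

For the Koszul complex of a complete intersection, \eqref{eq:main} amounts to
a formula of Coleff and Herrera, \cite{CH}. Andersson, \cite{A}, computed the
term $\ell=0$ for general Koszul complexes, and resolutions of structure
sheaves were treated in \cite{LW1}. A cohomological counterpart is due to
Ang\'eniol and Lejeune-Jalabert, \cite{ALJ}. The formula has since been
applied to Chern currents, \cite{LW3}, and Wei, \cite{W}, has extended it to
cohesive modules by reduction to the case of complexes.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in
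\cite{LW2}. It first handles resolutions, by induction over a prime
filtration, and then general complexes, by induction over the number of
homology sheaves. Each induction needs its own additivity formula, obtained by
a level-by-level computation with L\"ark\"ang's comparison formula, \cite{L}.
That proof also relies on the independence of $T(E)$ of the choice of
resolution, the vanishing theorem \cite[Theorem~3.1]{AW1}, the
Buchsbaum-Eisenbud criterion, and the Coleff-Herrera formula. None of these
results is used below.

We do keep from \cite{LW2} the plan of reducing to a Koszul complex at generic
points by means of mapping cones and the dimension principle. Killing homology
with Koszul complexes is a standard device in the study of Grothendieck groups
of complexes, cf., e.g., \cite{FH}. The vanishing of supertraces on exact
complexes is the principle behind the Hopf trace formula. The form $v$ in the
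proof of Proposition~\ref{prop:vanish} is modelled on the construction in
\cite{AW1}, and for a single mapping cone its off-diagonal entry is, up to
sign, the form that underlies the comparison formula in \cite{L}. The
simplification comes from working with the whole triangular complex at once,
so that the off-diagonal entries never have to be computed.

In Section~\ref{sect:ext} we note that the assumptions on the type of the
connections and on the purity of the homology can be relaxed.

\section{Preliminaries}

All complexes are bounded and consist of holomorphic vector bundles, or of
free modules of finite rank. The integer $p>0$ is fixed throughout.

\subsection{Signs and the supertrace}

We use the sign conventions of \cite{AW1,LW2}, cf.\ \cite{Q}. A section
$\gamma$ of $\Hom(E_\ell,E_k)$ has degree $k-\ell$. If $\omega$ is a form or a
current, then $\deg(\omega\otimes\gamma)=\deg\omega+\deg\gamma$, and
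\begin{equation}\label{sign}
  (\omega\otimes\gamma)(\omega'\otimes\gamma')
  =(-1)^{\deg\gamma\deg\omega'}\,\omega\wedge\omega'\otimes\gamma\gamma'.
\end{equation}
In every product below, at most one factor is not smooth. We write
$[\alpha,\beta]=\alpha\beta-(-1)^{\deg\alpha\deg\beta}\beta\alpha$ for the
supercommutator. The \emph{supertrace} is
$\str\alpha=\sum(-1)^\ell\tr\alpha^\ell_\ell$, where $\alpha^\ell_\ell$ is the
$\End E_\ell$-valued component of $\alpha$ and
$\tr(\omega\otimes\gamma)=\omega\tr\gamma$. By \eqref{sign} and the cyclicity
of the trace,
\begin{equation}\label{str}
  \str[\alpha,\beta]=0.
\end{equation}

In local frames, $D\alpha=d\alpha+[\theta,\alpha]$, where $\theta$ is the
direct sum of the connection matrices of the $E_k$. Let
$\varphi=\sum\varphi_k$. The operators $D$, $\dbar$, $[\varphi,\cdot\,]$, and
\[
  \nabla_\varphi:=[\varphi,\cdot\,]-\dbar
\]
are odd derivations. Since $\varphi^2=0$ and $\dbar\varphi=0$, we have
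$\nabla_\varphi^2=0$. Applying $D$ to $\varphi^2=0$ gives
\begin{equation}\label{Dphi}
  [\varphi,D\varphi]=0.
\end{equation}

\subsection{Residue currents}\label{ssect:res}

Let $Z\subset X$ be a subvariety of positive codimension. We call a smooth
form on $X\setminus Z$ \emph{almost semi-meromorphic} if it is the restriction
of the direct image, under a modification of $X$, of a principal value current
$\omega/f$. Here $f$ is a generically nonvanishing holomorphic section of a
line bundle and $\omega$ is a smooth form with values in that bundle. We need
three general facts about such forms and about the \emph{pseudomeromorphic}
currents of \cite{AW2}. For bundle-valued objects they apply entrywise.

\begin{enumerate}
\item[(a)] The almost semi-meromorphic forms on $X\setminus Z$ constitute an
algebra that contains the smooth forms on $X$. Each such form $a$ has a
\emph{residue} $r(a)$, which is a pseudomeromorphic current with support on
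$Z$, given locally by
\[
  r(a)=\lim_{\epsilon\to0}\dbar\chi_\epsilon\wedge a,
  \qquad \chi_\epsilon=\chi(|F|^2/\epsilon).
\]
Here $F\not\equiv0$ is any holomorphic tuple that vanishes on $Z$, and $\chi$
is a smooth function equal to $0$ near $0$ and to $1$ near $\infty$. See
\cite[Section~4]{AW3} or \cite[Section~2.3]{L}.

\item[(b)] The pseudomeromorphic currents form a sheaf of bigraded modules
over the smooth forms, and they include the currents of integration along
subvarieties. See \cite[Section~2]{AW3}.

\item[(c)] (\emph{Dimension principle}.) A pseudomeromorphic current of
bidegree $(*,q)$ is zero if its support lies in a subvariety of codimension
greater than $q$. See \cite[Corollary~2.4]{AW2}.
\end{enumerate}

Let $(E,\varphi)$ be a hermitian complex that is exact outside $Z$. There it
splits locally, and so it is pointwise exact. On $X\setminus Z$, let $\sigma$
be the minimal inverse of $\varphi$: it inverts
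$\varphi\colon(\ker\varphi)^\perp\to\operatorname{im}\varphi$ and is zero on
$(\operatorname{im}\varphi)^\perp$. The odd form
$u=\sum_{k\ge0}\sigma(\dbar\sigma)^k$ is almost semi-meromorphic and satisfies
\begin{equation}\label{nablau}
  \nabla_\varphi u=\Id,
\end{equation}
and the residue current of the complex is $R=r(u)$; see
\cite[Section~2]{AW1} and \cite[Section~2.4]{L}.

Let $S_{(q)}$ denote the component of bidegree $(0,q)$ of a current $S$. Then
$R_{(p)}=\sum_\ell R^\ell_{\ell+p}$, so the left-hand side of \eqref{eq:main}
is
\[
  T(E)=\frac{1}{(2\pi i)^p\,p!}\str\big((D\varphi)^pR_{(p)}\big).
\]
Let $E[s]$ be the complex with $E[s]_k=E_{k-s}$ and with the same
differential (no sign is inserted), metrics, and connections as $E$. The shift
does not change the degrees of endomorphisms. It therefore affects only the
sign of the supertrace, and
\begin{equation}\label{shift}
  T(E[s])=(-1)^sT(E).
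\end{equation}

The next lemma is well known for $v=u$, and the usual proof applies.

\begin{lma}\label{lma:commute}
Assume that $\codim Z\ge p$. If $v$ is an $\End E$-valued almost
semi-meromorphic form on $X\setminus Z$ such that $\nabla_\varphi v=\Id$, then
$[\varphi,r(v)_{(p)}]=0$.
\end{lma}

\begin{proof}
We have $\nabla_\varphi(\dbar\chi_\epsilon\wedge v)=-\dbar\chi_\epsilon\Id$,
which tends to $0$ as a current. Hence $\nabla_\varphi r(v)=0$. In bidegree
$(0,p)$ this says that $[\varphi,r(v)_{(p)}]=\dbar\big(r(v)_{(p-1)}\big)$, and
$r(v)_{(p-1)}=0$ by the dimension principle.
\end{proof}

\subsection{The Koszul complex of a coordinate plane}\label{ssect:koszul}

Let $z=(z_1,\dots,z_p)$ be part of a local coordinate system. Let
$K_k=\bigwedge^k\Ok^{p}$, with the trivial metric and connection. Denote by
$e_j$ exterior multiplication by the $j$th basis vector, and by $e_j^*$ its
adjoint. With the differential $\psi=\sum z_je_j^*$, the \emph{Koszul complex}
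$(K,\psi)$ is a free resolution of $\Ok/(z_1,\dots,z_p)$. The following
computation is standard, cf.\ \cite{A}.

\begin{lma}\label{lma:koszul}
$T(K)=[z=0]$.
\end{lma}

\begin{proof}
Here $\sigma=\sum\bar z_je_j/|z|^2$ and $D\psi=\sum dz_j\otimes e_j^*$. Let
$b=\sum\bar z_j\,dz_j/|z|^2$. From \eqref{sign} and
$e_j^*e_k+e_ke_j^*=\delta_{jk}$ we get $[D\psi,\sigma]=b$, and hence
$[D\psi,\dbar\sigma]=\dbar b$. These are scalar forms, so they commute with
the even element $D\psi$. Since $D\psi$ vanishes on $K_0$, the restriction of
$(D\psi)^p\sigma(\dbar\sigma)^{p-1}$ to $K_0$ can be computed by applying the
derivation $[D\psi,\cdot\,]$ to $\sigma(\dbar\sigma)^{p-1}$ a total of $p$
times. Thus
\[
  (D\psi)^p\sigma(\dbar\sigma)^{p-1}\big|_{K_0}=p!\,b\wedge(\dbar b)^{p-1}.
\]
As $K$ has length $p$, only $K_0$ contributes to $T(K)$. Therefore
$T(K)=r(B)$, where $B=(2\pi i)^{-p}\,b\wedge(\dbar b)^{p-1}$ is the
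Bochner-Martinelli kernel. This kernel is locally integrable, and
$\dbar B=[z=0]$ as currents, see, e.g., \cite[Chapter~3.1]{GH}. It follows
that $r(B)=\lim\dbar(\chi_\epsilon B)=[z=0]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

We say that a complex $(C,\Phi)$ is \emph{triangular}, with \emph{diagonal}
the complexes $(E^0,\varphi^0),\dots,(E^t,\varphi^t)$, if
$C_k=E^0_k\oplus\cdots\oplus E^t_k$ for each $k$ and
\[
  \Phi=(\varphi^0\oplus\cdots\oplus\varphi^t)+\nu,
\]
where $\nu$ is strictly upper triangular, i.e., maps $E^j$ into
$\oplus_{i<j}E^i$.

\begin{prop}\label{prop:vanish}
Let $E^0,\dots,E^t$ be hermitian complexes with connections, all exact outside
a subvariety $Z$ of codimension at least $p$, and let $(C,\Phi)$ be a
triangular complex with this diagonal. Assume that $[\Phi,h]=g\Id$, where $g$
is a holomorphic function and $h$ is a holomorphic endomorphism of $C$ of
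degree $1$. Then
\[
  g\,\big(T(E^0)+\cdots+T(E^t)\big)=0.
\]
\end{prop}

\begin{proof}
Let $u^j$ be the form associated with $E^j$ in Section~\ref{ssect:res}, and
let $u=u^0\oplus\cdots\oplus u^t$. By \eqref{nablau}, on $X\setminus Z$,
\[
  \nabla_\Phi u=\Id-\tau,\quad\text{where }\tau=-[\nu,u].
\]
The even form $\tau$ is strictly upper triangular, so $\tau^{t+1}=0$. Moreover
$\nabla_\Phi\tau=0$, since $\nabla_\Phi^2=0$. Hence
\[
  v:=u\,(\Id+\tau+\cdots+\tau^t)
\]
satisfies $\nabla_\Phi v=\Id$. By (a), $v$ is almost semi-meromorphic. It is
upper triangular, with diagonal entries $u^j$.

Give $C$ the direct sum connection, and set $A=(D\Phi)^p\,r(v)_{(p)}$. This
current is upper triangular, with diagonal entries
$(D\varphi^j)^p\,r(u^j)_{(p)}$, and so
\[
  \str A=(2\pi i)^p\,p!\,\big(T(E^0)+\cdots+T(E^t)\big).
\]
By \eqref{Dphi} and Lemma~\ref{lma:commute}, applied to $(C,\Phi)$, we have
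$[\Phi,A]=0$. Consequently $gA=[\Phi,h]A=[\Phi,hA]$, and $g\str A=0$ by
\eqref{str}.
\end{proof}

The triangular complex that we need is provided by the following algebraic
lemma. Let $z_1,\dots,z_p$ be part of a coordinate system centered at
$x\in X$, let $\Ok=\Ok_{X,x}$, and let $K$ be as in
Section~\ref{ssect:koszul}. A subscript $P$ denotes localization at the prime
ideal $P=(z_1,\dots,z_p)$.

\begin{lma}\label{lma:kill}
Let $(E,\varphi)$ be a complex of free $\Ok$-modules such that
$m_\ell:=\length_{\Ok_P}H_\ell(E_P)$ is finite for all $\ell$. Then there is a
triangular complex $(C,\Phi)$ of free $\Ok$-modules such that
\begin{enumerate}
\item[(i)] its diagonal consists of $E$ and, for each $\ell$, of $m_\ell$
copies of $K[\ell+1]$;
\item[(ii)] $[\Phi,h]=g\Id$ for some $g\in\Ok\setminus P$ and some
endomorphism $h$ of $C$ of degree $1$.
\end{enumerate}
\end{lma}

\begin{proof}
We use induction on $\sum m_\ell$. If the sum is zero, then $E_P$ is a bounded
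exact complex of free modules, so its identity map is null-homotopic. Clearing
the denominators of a homotopy gives (ii) with $C=E$.

Otherwise, let $\ell$ be the largest index with $m_\ell>0$. Being nonzero and
of finite length, $H_\ell(E_P)$ contains a nonzero class that is annihilated
by $P$. Let $\xi$ be a cycle representing it. We construct, successively in
$k$, maps $a_k\colon(K_k)_P\to(E_{\ell+k})_P$ such that
\begin{equation}\label{lift}
  a_0(1)=\xi,\qquad \varphi a_k=-a_{k-1}\psi\quad\text{for }k\ge1.
\end{equation}
Since $K_k$ is free, $a_k$ exists as soon as the image of $a_{k-1}\psi$
consists of boundaries. For $k=1$ this holds because $P$ annihilates the class
of $\xi$. For $k\ge2$ it holds because
$\varphi a_{k-1}\psi=-a_{k-2}\psi^2=0$ and $H_{\ell+k-1}(E_P)=0$. After
multiplying $\xi$ and all the $a_k$ by a common denominator, which is a unit
in $\Ok_P$, we may assume that $a=\sum a_k$ is defined over
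$\Ok\subset\Ok_P$.

By \eqref{lift},
\[
  E'=E\oplus K[\ell+1],\qquad
  \varphi'=\begin{bmatrix}\varphi&a\\0&\psi\end{bmatrix},
\]
is a complex. Consider the long exact homology sequence of
\[
  0\to E_P\to E'_P\to K[\ell+1]_P\to0.
\]
The only homology of $K[\ell+1]_P$ is the residue field $\Ok_P/P\Ok_P$, at
level $\ell+1$. The connecting map sends $1$ to the class of $\xi$, so it is
injective. Thus $H_\ell(E'_P)$ has length $m_\ell-1$, while
$H_i(E'_P)\cong H_i(E_P)$ for $i\ne\ell$. The induction hypothesis applies to
$E'$ and gives a complex $C$. Since $E'$ is itself triangular with diagonal
$E$, $K[\ell+1]$, the same $C$ satisfies (i) and (ii) for $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be the union of the supports of the sheaves $\Hh_\ell(E)$; it is empty
or of pure codimension $p$. Since the connections are of type $(1,0)$,
$D\varphi$ is a $(1,0)$-form. Hence, by (a) and (b),
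\[
  \mu:=T(E)-[E]
\]
is a pseudomeromorphic $(p,p)$-current with support on $Z$. By the dimension
principle, it suffices to show that $\mu$ vanishes near each regular point $x$
of $Z$.

Choose coordinates centered at $x$ in which $Z=\{z_1=\cdots=z_p=0\}$. By the
Nullstellensatz, a power of $P$ annihilates the stalks $\Hh_\ell(E)_x$. So the
lengths $m_\ell$ of their localizations at $P$ are finite, and by definition
$[E]=\sum(-1)^\ell m_\ell[Z]$ near $x$. Apply Lemma~\ref{lma:kill} to the
germ of $(E,\varphi)$ at $x$, and choose representatives of $(C,\Phi)$, $h$,
and $g$ in a small neighborhood of $x$. There, Proposition~\ref{prop:vanish},
\eqref{shift}, and Lemma~\ref{lma:koszul} give
\[
  0=g\Big(T(E)+\sum_\ell m_\ell\,T(K[\ell+1])\Big)
   =g\Big(T(E)-\sum_\ell(-1)^\ell m_\ell[Z]\Big)=g\mu.
\]
Thus, near $x$, the support of $\mu$ lies in $Z\cap\{g=0\}$. Since $g\notin P$,
this set has codimension greater than $p$, and so $\mu=0$ near $x$ by the
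dimension principle.
\end{proof}

\section{General connections and non-pure dimensional homology}\label{sect:ext}

Let $[E]_p$ denote the part of the cycle $[E]$ that has codimension $p$.

\begin{cor}
Assume that \eqref{complex} is a hermitian complex that is exact outside a
subvariety of codimension at least $p$. Then $T(E)=[E]_p$ for all smooth
connections on $E_0,\dots,E_N$, whether or not they are of type $(1,0)$.
\end{cor}

For $(1,0)$-connections, compare \cite[Section~6]{LW2}.

\begin{proof}
First let $D$ be induced by $(1,0)$-connections. Let $W$ be the union of those
irreducible components of the sets $\supp\Hh_\ell(E)$ that have codimension
greater than $p$. Theorem~\ref{thm:main} gives $T(E)=[E]_p$ on $X\setminus W$,
and the dimension principle extends the equality to $X$.

Any other choice of connections induces $D'=D+[\theta,\cdot\,]$, where
$\theta$ is a smooth $1$-form with values in $\oplus\End E_k$. Then
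$D'\varphi-D\varphi=[\varphi,\theta]$. By \eqref{Dphi} for $D$ and $D'$,
\[
  (D'\varphi)^p-(D\varphi)^p=[\varphi,\beta],\quad\text{where }
  \beta=\sum_{j=0}^{p-1}(D'\varphi)^j\,\theta\,(D\varphi)^{p-1-j}.
\]
By Lemma~\ref{lma:commute},
$[\varphi,\beta]R_{(p)}=[\varphi,\beta R_{(p)}]$, and this current has
supertrace zero by \eqref{str}. Hence $D$ and $D'$ give the same $T(E)$.
\end{proof}

\end{document}
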